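\documentclass[11pt,a4paper]{article}
\usepackage{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\allowdisplaybreaks

\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\diam}{\operatorname{diam}}
\newcommand{\dist}{\operatorname{dist}}

\begin{document}
\title{Sharp Light Cones for Interacting Fermions\\ with Long-Range Hopping}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that fermions on $\mathbb{Z}^{d}$ with hopping or pairing amplitudes
$|x-y|^{-\alpha}$ and short-range interactions of any strength obey the light
cone of a single free particle: A signal needs a time of order at least $r$ to
travel a distance $r$ if $\alpha>d+1$, and at least $r^{\alpha-d}$ if
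$d<\alpha<d+1$. For interacting systems a linear light cone was previously
known for $\alpha>2d+1$, and an algebraic one for $\alpha>2d$.

For amplitudes which are only bounded by $|x-y|^{-\alpha}$ we prove the same
statements with $d$ replaced by $3d/2$. We show that the exponents are optimal
in both cases.
\end{abstract}

\section{Introduction}

Let $\Lambda\subset\mathbb{Z}^{d}$ be a finite set, each site $x$ of which
carries finitely many fermionic modes. Their annihilation operators $c_{x,i}$
satisfy
\begin{equation}
\{c_{x,i},c_{y,j}^{\ast}\}=\delta_{x,y}\delta_{i,j},\qquad
\{c_{x,i},c_{y,j}\}=0.
\end{equation}
For $X\subset\Lambda$ we write $\cA_{X}$ for the unital $\ast$-algebra generated
by the modes in $X$. An operator is \textit{even} (\textit{odd}) if it is a
linear combination of monomials of even (odd) degree in the creation and
annihilation operators, and \textit{homogeneous} if it is one or the other. For
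homogeneous $A$ and $B$ we put $[A,B\}=AB+BA$ if both are odd, and
$[A,B\}=AB-BA$ otherwise. This vanishes when $A$ and $B$ have disjoint supports.

Let $H(t)$ be an even self-adjoint operator, piecewise continuous in
$t\in\mathbb{R}$, with propagator $U(s',s)$, and let
$\tau_{s',s}(A)=U(s',s)^{\ast}AU(s',s)$. The influence which two regions
$X,Y\subset\Lambda$ can have on each other within a time $t\geq0$ is measured by
\begin{equation}
F(X,Y,t)=\sup\left\Vert [\tau_{s',s}(A),B\}\right\Vert \leq2,\label{eq:F}
\end{equation}
the supremum being over $0\leq s'-s\leq t$ and all homogeneous $A\in\cA_{X}$,
$B\in\cA_{Y}$ of norm at most $1$. A \textit{Lieb-Robinson bound}
\cite{LiebRobinson} states that $F$ stays small, uniformly in $\Lambda$, until
$t$ reaches a certain function of $r=\dist(X,Y)$, called the \textit{light cone}.

When the sites $x$ and $y$ are coupled with strength $|x-y|^{-\alpha}$, the
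light cone is understood in two situations. The first is that of general
two-body interactions. Here it is at least logarithmic for $\alpha>d$
\cite{HastingsKoma}, algebraic for $\alpha>2d$ \cite{FossFeig,Else}, and linear
for $\alpha>2d+1$ \cite{ChenLucas,KuwaharaSaito}. For $2d<\alpha<2d+1$
signalling takes a time of order at least $r^{\alpha-2d-\varepsilon}$
\cite{TranCone}, and there are spin Hamiltonians for which a time of order
$r^{\alpha-2d}$ suffices \cite{TranProtocol}. These papers are mainly concerned
with spins; see \cite{NSY,TeufelWessel} for bounds on general fermionic
interactions.

The second is that of non-interacting particles. Here the light cone is linear
already for $\alpha>d+1$, and is $r^{\alpha-d}$, up to an arbitrarily small loss
in the exponent, for $d<\alpha<d+1$ \cite{TranHierarchy} (see also \cite{GGC}).

Many fermionic models lie between the two, in that only their quadratic part has
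long range. Examples are the Hubbard model
\begin{equation}
H=-\sum_{x\neq y}\sum_{i=\uparrow,\downarrow}
\frac{c_{x,i}^{\ast}c_{y,i}}{|x-y|^{\alpha}}
+U\sum_{x}c_{x,\uparrow}^{\ast}c_{x,\uparrow}c_{x,\downarrow}^{\ast}c_{x,\downarrow}
\label{eq:Hubbard}
\end{equation}
and interacting versions of the long-range Kitaev chain \cite{Vodola}. The free
bounds rest on the one-particle Schr\"odinger equation and say nothing once
$U\neq0$, while bounds on particle transport such as \cite{VanVu} do not control
general observables. To our knowledge the only Lieb-Robinson bounds available
for such models have therefore been the general ones, and it has been open
whether short-range interactions can destroy the free light cone.

To see why the statistics should matter, consider two cubes $Q,Q'$ of side $r$
at distance $r$, with every pair of sites coupled with strength $r^{-\alpha}$.
For spins the coupling $r^{-\alpha}\sum_{x\in Q}\sum_{y\in Q'}S_{x}^{3}S_{y}^{3}$
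has norm of order $r^{2d-\alpha}$, which is the origin of the exponent
$\alpha-2d$. For fermions $r^{-d/2}\sum_{x\in Q}c_{x}$ is itself an annihilation
operator, so however many particles are present,
\begin{equation}
\Big\Vert r^{-\alpha}\sum_{x\in Q}\sum_{y\in Q'}c_{x}^{\ast}c_{y}\Big\Vert
\leq r^{d-\alpha}.\label{eq:TwoCubes}
\end{equation}

\subsection{Main Results}

We write $|\cdot|$ for the Euclidean norm and
$\cB(x,\rho)=\{y\in\Lambda:|y-x|<\rho\}$ for $x\in\mathbb{R}^{d}$ and
$\rho\in\mathbb{R}$. Fix $\ell\geq1$. By a \textit{hopping term with kernel} $h$
we mean an operator
\begin{equation}
T(t)=\sum_{x\neq y\in\Lambda}h_{t}(x,y)\,O_{x}P_{y}+\mathrm{h.c.},
\label{eq:Hopping}
\end{equation}
where $O_{x},P_{x}\in\cA_{\cB(x,\ell)}$ are arbitrary \textit{odd} operators of
norm at most $1$. This covers ordinary hopping, pairing, and hopping which
depends on nearby occupation numbers. We consider Hamiltonians
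\begin{equation}
H(t)=T_{1}(t)+\cdots+T_{q}(t)+\sum_{\emptyset\neq Z\subset\Lambda}V_{Z}(t),
\label{eq:Hamiltonian}
\end{equation}
in which $T_{1},\ldots,T_{q}$ are hopping terms, the $V_{Z}(t)\in\cA_{Z}$ are
even and self-adjoint, and all time dependence is piecewise continuous. For
$J>0$ and an exponent $\sigma>0$ to be specified, the interaction is assumed to
satisfy
\begin{equation}
\sum_{Z\ni x,\ \diam Z\geq r}\Vert V_{Z}(t)\Vert\leq Jr^{-d-\sigma}
\qquad\text{for all }x\in\Lambda,\ r\geq1,\ t\in\mathbb{R}.\label{eq:V}
\end{equation}
With a suitable $J$ this holds for all bounded interactions of finite range, and
for two-body interactions which are $O(|x-y|^{-2d-\sigma})$. It places no
restriction on the on-site terms. Finally we set
\begin{equation}
\mathcal{T}_{\sigma}(r)=\begin{cases}
r & \sigma>1,\\
r\,(\log2r)^{-2d-1} & \sigma=1,\\
r^{\sigma} & 0<\sigma<1.
\end{cases}
\end{equation}

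The first theorem applies to kernels which behave like a true power law: We
require that for all $t$ and $y$ the function $h_{t}(\cdot,y)$ has an extension
to $\mathbb{R}^{d}\setminus\{y\}$ of class $C^{\lfloor d/2\rfloor+1}$ with
\begin{equation}
|\partial_{x}^{\beta}h_{t}(x,y)|\leq J|x-y|^{-\alpha-|\beta|},\qquad
|\beta|\leq\lfloor d/2\rfloor+1.\label{eq:Regular}
\end{equation}

\begin{thm}
\label{thm:Regular}Let $\sigma=\alpha-d>0$, and suppose that (\ref{eq:V}) holds
and that the kernels of $T_{1},\ldots,T_{q}$ satisfy (\ref{eq:Regular}). There
are $c,C>0$, depending only on $d,\alpha,q,\ell$, such that for all non-empty
$X,Y\subset\Lambda$ with $r=\dist(X,Y)\geq1$
\[
F(X,Y,t)\leq C\Big(1+\frac{\diam X}{r}\Big)^{d}\,\frac{Jt}{r^{\sigma}}
\qquad\text{whenever}\quad0\leq Jt\leq c\,\mathcal{T}_{\sigma}(r).
\]
\end{thm}

The free light cone thus survives interactions. The threshold for a linear light
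cone drops from $2d+1$ to $d+1$, and the cone is algebraic in the whole range
$\alpha>d$, whereas no algebraic cone was known for $\alpha\leq2d$.\smallskip

For the Hubbard model (\ref{eq:Hubbard}) the constants are independent of $U$,
and of any external potential one may add. Angular factors are allowed by
(\ref{eq:Regular}), and bounded site factors $u(x)v(y)$ can be absorbed in
$O_{x}$ and $P_{y}$. For the dipolar exponent $\alpha=3$, for instance, we obtain
a linear light cone in $d=1$, and one which is linear up to logarithms in $d=2$.

\subsubsection*{Kernels Without Regularity}

The estimate (\ref{eq:TwoCubes}) used that the matrix of amplitudes between the
two cubes has rank one. If we only know that
\begin{equation}
|h_{t}(x,y)|\leq J|x-y|^{-\alpha},\label{eq:Rough}
\end{equation}
as for amplitudes with random signs or magnetic phases, this matrix can have
full rank. Half of the gain over spins then remains:

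\begin{thm}
\label{thm:Rough}Let $\sigma=\alpha-\frac{3d}{2}>0$, and suppose that
(\ref{eq:V}) holds and that the kernels of $T_{1},\ldots,T_{q}$ satisfy
(\ref{eq:Rough}). Then the conclusion of Theorem \ref{thm:Regular} holds with
this value of $\sigma$. In particular the light cone is linear for
$\alpha>\frac{3d}{2}+1$.
\end{thm}

Without interactions the threshold under (\ref{eq:Rough}) is still $d+1$
\cite{TranHierarchy}. The next theorem shows that the shift to $\frac{3d}{2}+1$
is nevertheless real, and that Theorem \ref{thm:Regular} is sharp as well:

\begin{thm}
\label{thm:Sharp}In the setting of either Theorem \ref{thm:Regular} or Theorem
\ref{thm:Rough}, with the corresponding $\sigma>0$, there is a constant
$C=C(d,\alpha)$ with the following property. For every $r\geq1$ there are a set
$\Lambda$, a Hamiltonian satisfying the hypotheses with $J=q=\ell=1$, and sites
$x,y$ with $|x-y|\geq r$, such that
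\[
F(\{y\},\{x\},Cr^{\sigma})=2.
\]
The hopping term has the form $\sum h_{t}(x,y)c_{x}^{\ast}c_{y}+\mathrm{h.c.}$
In the first case there is no interaction, and in the second it consists of
on-site and nearest-neighbor terms of norm at most $1$.
\end{thm}

In both classes there is therefore a linear light cone for $\sigma>1$ and none
for $\sigma<1$, where the shortest signalling time is $r^{\sigma}$ up to
constants. Since (\ref{eq:Rough}) weakens as $\alpha$ decreases, that class has
no algebraic light cone for $\alpha\leq\frac{3d}{2}$. We do not decide whether a
logarithm is needed at $\sigma=1$. As in \cite{TranHierarchy,TranProtocol}, the
Hamiltonians of Theorem \ref{thm:Sharp} depend on time.\smallskip

The closest earlier use of the statistics that we know of is by Kuwahara and
Saito \cite{KuwaharaSaitoArea}, who noted that in $d=1$ fermionic hopping across
a cut has bounded norm for $\alpha>\frac{3}{2}$, and deduced an area law.
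Removing the shorter ranges by an interaction picture goes back to
\cite{FossFeig}, and doing so scale by scale to
\cite{ChenLucas,KuwaharaSaito,TranCone}; the one-dimensional argument of
\cite{ChenLucas} is likewise organized around norms of dyadic blocks. We need a
version which in every dimension uses only the norms of whole blocks, and we
prove it in full. The two constructions in Theorem \ref{thm:Sharp} build on the
protocols of \cite{TranHierarchy} and \cite{TranProtocol}, respectively.

\section{Proof of the Theorems}

Throughout, $c$ and $C$ denote positive constants which depend only on
$d,\alpha,q,\ell$ and may change from line to line.

We first extend (\ref{eq:TwoCubes}) to general odd operators and general
amplitudes. For $O_{x}=c_{x}^{\ast}$ and $P_{y}=c_{y}$ the result is the
classical trace norm bound on quadratic operators. In general it follows by
dominating $O^{\ast}O$ by the anticommutator $\{O^{\ast},O\}$, a technique for
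odd operators due to Bell \cite{Bell} and used by Christiansen
\cite{Christiansen} to estimate reduced density matrices.

\begin{prop}
\label{prop:TraceNorm}Let $O_{x},P_{x}$ be as in (\ref{eq:Hopping}). For any
$X,Y\subset\Lambda$ and any matrix $g=(g(x,y))_{x\in X,y\in Y}$,
\[
\Big\Vert\sum_{x\in X}\sum_{y\in Y}g(x,y)\,O_{x}P_{y}\Big\Vert
\leq2(4\ell+1)^{d}\,\Vert g\Vert_{\mathrm{tr}}.
\]
\end{prop}

\textbf{Proof:} Let $O(f)=\sum_{x}f(x)O_{x}$. As the $O_{x}$ are odd,
$\{O_{x}^{\ast},O_{x'}\}=0$ when $|x-x'|\geq2\ell$. Since
$0\leq O(f)^{\ast}O(f)\leq\{O(f)^{\ast},O(f)\}$, we get
\begin{equation}
\Vert O(f)\Vert^{2}\leq2\sum_{|x-x'|<2\ell}|f(x)||f(x')|
\leq2(4\ell+1)^{d}\,\Vert f\Vert_{\ell^{2}}^{2},
\end{equation}
and the same holds for $P(f)=\sum_{y}f(y)P_{y}$. If
$g(x,y)=\sum_{n}\mu_{n}f_{n}(x)f_{n}'(y)$ is a singular value decomposition, the
operator in the statement is $\sum_{n}\mu_{n}O(f_{n})P(f_{n}')$, and
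$\sum_{n}\mu_{n}=\Vert g\Vert_{\mathrm{tr}}$.

$\hfill\square$

We apply this to the blocks of a dyadic decomposition. A dyadic cube of side
$L=2^{j}$, $j\geq-1$, is a set $L(n+[0,1)^{d})$ with $n\in\mathbb{Z}^{d}$. It
contains at most $(2L)^{d}$ lattice points. We call two such cubes $Q,Q'$ a
\textit{separated pair} if their closures are disjoint, but the closures of their
parent cubes (of side $2L$) are not. Then $Q$ and $Q'$ are at least $L$ apart in
some coordinate direction, $\diam(Q\cup Q')\leq4\sqrt{d}L$, and any $Q$ has at
most $6^{d}$ partners $Q'$.

The cubes containing two distinct lattice points have disjoint closures for
$j=-1$ but not for large $j$, and once the closures meet they do so for all
larger $j$. Each $(x,y)$ with $x\neq y$ therefore lies in $Q\times Q'$ for
exactly one separated pair. Let $h_{Q,Q'}$ be the restriction of $h_{t}$ to
$(Q\cap\Lambda)\times(Q'\cap\Lambda)$. For a regular kernel these matrices are
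close to having low rank, as is familiar from the fast multipole method
\cite{GreengardRokhlin}. We need this in the following form:

\begin{prop}
\label{prop:Blocks}Let $Q,Q'$ be a separated pair of side $L$. Then
$\Vert h_{Q,Q'}\Vert_{\mathrm{tr}}\leq CJL^{\frac{3d}{2}-\alpha}$ if
(\ref{eq:Rough}) holds, and
$\Vert h_{Q,Q'}\Vert_{\mathrm{tr}}\leq CJL^{d-\alpha}$ if (\ref{eq:Regular})
holds.
\end{prop}

\textbf{Proof:} The matrix has at most $(2L)^{d}$ rows and columns, and under
(\ref{eq:Rough}) its entries are at most $JL^{-\alpha}$ in modulus. Hence
\begin{equation}
\Vert h_{Q,Q'}\Vert_{\mathrm{tr}}\leq(2L)^{\frac{d}{2}}\Vert h_{Q,Q'}\Vert_{\mathrm{HS}}
\leq(2L)^{\frac{3d}{2}}JL^{-\alpha}.
\end{equation}

Now assume (\ref{eq:Regular}) and let $l=\lfloor d/2\rfloor+1$. The open cube
$\tilde{Q}$ of side $2L$ concentric with $Q$ has distance at least $L/2$ from
$Q'$. Take $\chi\in C_{c}^{\infty}(\tilde{Q})$ with $\chi=1$ on $Q$ and
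$|\partial^{\beta}\chi|\leq CL^{-|\beta|}$ for $|\beta|\leq l$, and for
$y\in Q'\cap\Lambda$ expand
\begin{equation}
\chi(x)h_{t}(x,y)=\sum_{n\in\mathbb{Z}^{d}}e^{i\pi n\cdot x/L}g_{n}(y),\qquad
x\in\tilde{Q}.\label{eq:Fourier}
\end{equation}
The $x$-derivatives of order $|\beta|\leq l$ of the left side are bounded by
$CJL^{-\alpha-|\beta|}$, so by Parseval's identity
\begin{equation}
\sum_{n\in\mathbb{Z}^{d}}(1+|n|)^{2l}|g_{n}(y)|^{2}\leq CJ^{2}L^{-2\alpha}.
\end{equation}
Since $2l>d$, we have $\sum_{n}(1+|n|)^{-2l}<\infty$. The series
(\ref{eq:Fourier}) therefore converges absolutely, and it expresses $h_{Q,Q'}$ as
a sum of rank one matrices. By the Cauchy-Schwarz inequality in $n$,
\begin{equation}
\Vert h_{Q,Q'}\Vert_{\mathrm{tr}}
\leq(2L)^{\frac{d}{2}}\sum_{n}\Vert g_{n}\Vert_{\ell^{2}}
\leq CL^{\frac{d}{2}}\Big(\sum_{y\in Q'\cap\Lambda}\sum_{n}(1+|n|)^{2l}|g_{n}(y)|^{2}\Big)^{\frac{1}{2}}
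\leq CJL^{d-\alpha}.
\end{equation}
$\hfill\square$

The two propositions give the only property of $H$ that we will use:

\begin{prop}
\label{prop:Scales}Under the hypotheses of Theorem \ref{thm:Regular} or Theorem
\ref{thm:Rough} we can write $H$ as a finite sum
\[
H(t)=H_{0}(t)+\sum_{k\geq1}W_{k}(t),\qquad
W_{k}(t)=\sum_{\diam Z<2^{k}}\Phi_{k,Z}(t),
\]
where $H_{0}=\sum_{x}V_{\{x\}}$, the $\Phi_{k,Z}(t)\in\cA_{Z}$ are even and
self-adjoint, and for all $x\in\mathbb{R}^{d}$ and all $t$
\begin{equation}
\sum_{Z\cap\cB(x,2^{k})\neq\emptyset}\Vert\Phi_{k,Z}(t)\Vert\leq CJ2^{-k\sigma}.
\label{eq:Scales}
\end{equation}
\end{prop}

\textbf{Proof:} For each hopping term and each separated pair of side $L=2^{j}$,
consider the part of (\ref{eq:Hopping}) with $(x,y)\in Q\times Q'$, including
its adjoint. By Propositions \ref{prop:TraceNorm} and \ref{prop:Blocks} its norm
is at most $CJL^{-\sigma}$, and its support has diameter at most
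$4(\sqrt{d}+\ell)L$. We assign it to $W_{j+j_{0}}$, where $j_{0}$ is the least
integer with $2^{j_{0}}>4(\sqrt{d}+\ell)$. At most $C$ of the blocks assigned to
$W_{k}$ have a support meeting a given ball of radius $2^{k}$.

We also assign to $W_{k}$ all $V_{Z}$ with $2^{k-1}\leq\diam Z<2^{k}$. By
(\ref{eq:V}) these contribute at most $C2^{kd}J2^{-(k-1)(d+\sigma)}$ to
(\ref{eq:Scales}).

$\hfill\square$

\subsubsection*{Proof of Theorems \ref{thm:Regular} and \ref{thm:Rough}}

After multiplying $J$ by a constant we may assume that (\ref{eq:Scales}) holds
with $C=1$. Let $\tau^{k}$ be the dynamics generated by
$H_{0}+W_{1}+\cdots+W_{k}$, and let $F_{k}$ be the corresponding function
(\ref{eq:F}). The on-site dynamics $\tau^{0}$ preserves each $\cA_{X}$, and
$\tau^{k}=\tau$ for large $k$. For $j<k$ the dynamics are related by
\begin{equation}
\frac{d}{du}\,\tau_{u,s}^{k}\big(\tau_{s',u}^{j}(A)\big)
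=i\,\tau_{u,s}^{k}\big([W_{j+1}(u)+\cdots+W_{k}(u),\tau_{s',u}^{j}(A)]\big).
\label{eq:Duhamel}
\end{equation}
The operator being differentiated equals $\tau_{s',s}^{j}(A)$ at $u=s$ and
$\tau_{s',s}^{k}(A)$ at $u=s'$.

We will localize operators with the usual conditional expectations (compare
\cite{NSY}):

\begin{prop}
\label{prop:Localization}There are parity-preserving contractive projections
$\E_{Z}:\cA_{\Lambda}\rightarrow\cA_{Z}$ with $\E_{Z}\E_{Z'}=\E_{Z\cap Z'}$ such
that for every $k$, every homogeneous $A\in\cA_{X}$ and $0\leq s'-s\leq t$
\begin{equation}
\Vert\tau_{s',s}^{k}(A)-\E_{Z}\tau_{s',s}^{k}(A)\Vert
\leq F_{k}(X,\Lambda\setminus Z,t)\,\Vert A\Vert.\label{eq:Localization}
\end{equation}
Moreover, if $X\subset X_{1}\cup\cdots\cup X_{n}$, then
\begin{equation}
F_{k}(X,Y,t)\leq2\sum_{i=1}^{n}F_{k}(X_{i},Y,t).\label{eq:Subadditivity}
\end{equation}
\end{prop}

\textbf{Proof:} Each mode defines two Majorana operators $c+c^{\ast}$ and
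$i(c^{\ast}-c)$. For a set $S$ of these let $\gamma_{S}$ be their product in a
fixed order. The $\gamma_{S}$ are homogeneous unitaries which form a basis of
$\cA_{\Lambda}$, and
$\gamma_{S}\gamma_{S'}\gamma_{S}^{\ast}=(-1)^{|S||S'|+|S\cap S'|}\gamma_{S'}$.
If $\theta_{S}$ is the automorphism which reverses the signs of the Majorana
operators in $S$, it follows that for homogeneous $D$
\begin{equation}
\Vert D-\theta_{S}(D)\Vert=\Vert[D,\gamma_{S}\}\Vert.\label{eq:Flip}
\end{equation}
Let $\E_{Z}$ be the average of $\theta_{S}$ over all sets $S$ of Majorana
operators at sites outside $Z$. It fixes the basis elements in $\cA_{Z}$ and
annihilates the others. It therefore has the stated properties, and
(\ref{eq:Localization}) follows from (\ref{eq:Flip}).

For (\ref{eq:Subadditivity}) let $A,B$ be as in (\ref{eq:F}) and put
$D=(\tau_{s',s}^{k})^{-1}(B)$. By (\ref{eq:Flip}) we have
$\Vert D-\E_{\Lambda\setminus X_{i}}D\Vert\leq F_{k}(X_{i},Y,t)$. Telescoping,
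$D'=\E_{\Lambda\setminus X_{1}}\cdots\E_{\Lambda\setminus X_{n}}D$ satisfies
$\Vert D-D'\Vert\leq\sum_{i}F_{k}(X_{i},Y,t)$. Since $[A,D'\}=0$, we conclude that
$\Vert[\tau_{s',s}^{k}(A),B\}\Vert=\Vert[A,D-D'\}\Vert\leq2\Vert D-D'\Vert$.

$\hfill\square$

It is thus enough to study balls, and for $\rho>0$ and $r\in\mathbb{R}$ we define
\begin{equation}
G_{k}(\rho,r,t)=\sup_{x\in\mathbb{R}^{d}}
F_{k}\big(\cB(x,\rho),\Lambda\setminus\cB(x,r),t\big).
\end{equation}
If $\rho\geq R$, a maximal subset of $\cB(x,\rho)$ with mutual distances at
least $R$ has at most $(3\rho/R)^{d}$ points, and the balls of radius $R$ around
these points cover $\cB(x,\rho)$. Hence (\ref{eq:Subadditivity}) and
(\ref{eq:Scales}) give
\begin{align}
G_{k}(\rho,r,t) & \leq2\,(3\rho/R)^{d}\,G_{k}(R,r-\rho,t), && \rho\geq R,
\label{eq:CoverG}\\
\sum_{Z\cap\cB(x,\rho)\neq\emptyset}\Vert\Phi_{k,Z}(t)\Vert
& \leq(3\rho/2^{k})^{d}\,J2^{-k\sigma}, && \rho\geq2^{k}.\label{eq:CoverPhi}
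\end{align}

The main step is a bound on the truncated dynamics whose prefactor does not grow
with $k$. This is possible because each new scale doubles the decay length, which
lets us take the square root of the previous prefactor.

\begin{prop}
\label{prop:Truncated}Let $p=2d+1$ and $e^{\kappa}=4e^{2}6^{d}$. There is a
constant $C_{0}=C_{0}(d)$ such that for all $k\geq0$, $r\in\mathbb{R}$ and
$t\geq0$
\[
G_{k}(2^{k},r,t)\leq4e^{\kappa}\exp\Big(\frac{v_{k}t-r}{2^{k}}\Big),\qquad
\text{where}\quad v_{k}=C_{0}J\Big(\sum_{j=0}^{k}2^{j(1-\sigma)/p}\Big)^{p}.
\]
\end{prop}

\textbf{Proof:} For $k=0$ the left side vanishes if $r\geq1$ and is at most $2$
otherwise, so the bound holds. Assume it for $k-1$, and abbreviate $R=2^{k}$ and
$v=v_{k-1}$. By (\ref{eq:CoverG}) and the choice of $\kappa$,
\begin{equation}
G_{k-1}(R,r,t)\leq2\cdot6^{d}\,G_{k-1}(R/2,r-R,t)
\leq2\,e^{2\kappa+2(vt-r)/R}.\label{eq:Coarse}
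\end{equation}
Taking the geometric mean with the trivial bound $2$, we also have
\begin{equation}
G_{k-1}(R,r,t)\leq2\,e^{\kappa+(vt-r)/R}.\label{eq:SquareRoot}
\end{equation}

Let $A\in\cA_{\cB(x,R)}$ and $B\in\cA_{\Lambda\setminus\cB(x,r)}$ be homogeneous
of norm at most $1$, and let $0\leq s'-s\leq t$. With
$a(u)=\tau_{s',s'-u}^{k-1}(A)$, integration of (\ref{eq:Duhamel}) yields
\begin{equation}
\tau_{s',s}^{k}(A)=\tau_{s',s}^{k-1}(A)
+i\int_{0}^{s'-s}\tau_{s'-u,s}^{k}\big([W_{k}(s'-u),a(u)]\big)\,du.
\label{eq:Integrated}
\end{equation}
For fixed $u$ we decompose $a(u)$ into shells. Put $\rho_{n}=vu+(\kappa+n)R\geq R$
and $\E_{n}=\E_{\cB(x,\rho_{n})}$, and define
\begin{equation}
a_{0}=\E_{0}a(u),\qquad a_{n}=\E_{n}\big(a(u)-\E_{n-1}a(u)\big),\quad n\geq1.
\end{equation}
Then $a(u)=\sum_{n\geq0}a_{n}$ is a finite sum, and by (\ref{eq:Localization})
and (\ref{eq:Coarse}) we have $\Vert a_{n}\Vert\leq2e^{2-2n}$ for all $n$.

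Since the $\Phi_{k,Z}$ are even, only those with
$Z\cap\cB(x,\rho_{n})\neq\emptyset$ contribute to $[W_{k},a_{n}]$. This operator
is therefore supported in $\cB(x,\rho_{n+1})$. It is homogeneous, and by
(\ref{eq:CoverPhi}) its norm is at most $CJR^{-\sigma}e^{-2n}(\rho_{n}/R)^{d}$.
We take the graded commutator of (\ref{eq:Integrated}) with $B$ and apply
(\ref{eq:CoverG}) to $G_{k}(\rho_{n+1},r,t-u)$, which gives
\begin{align}
G_{k}(R,r,t) & \leq G_{k-1}(R,r,t)\label{eq:Recursion}\\
& \quad+CJR^{-\sigma}\int_{0}^{t}\sum_{n\geq0}e^{-2n}
\Big(\frac{\rho_{n+1}}{R}\Big)^{2d}G_{k}(R,r-\rho_{n+1},t-u)\,du\nonumber
\end{align}
with $C$ depending only on $d$.

Now write $v_{k}=(1+\varepsilon)v$ and let
\begin{equation}
M=\sup_{r\in\mathbb{R},\,t\geq0}e^{(r-v_{k}t)/R}\,G_{k}(R,r,t).
\end{equation}
This is finite, since $G_{k}(R,r,t)$ is at most $2$ and vanishes for
$r>R+\diam\Lambda$. We have
\begin{equation}
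G_{k}(R,r-\rho_{n+1},t-u)\leq M\,e^{(v_{k}t-r)/R}\,e^{\kappa+n+1}\,e^{-\varepsilon vu/R}
\end{equation}
and $\rho_{n+1}/R\leq(\kappa+n+1)(1+vu/R)$. Inserting these bounds and
(\ref{eq:SquareRoot}) in (\ref{eq:Recursion}) and summing over $n$, we obtain
\begin{align}
M & \leq2e^{\kappa}+CJR^{-\sigma}M\int_{0}^{\infty}
\Big(1+\frac{vu}{R}\Big)^{2d}e^{-\varepsilon vu/R}\,du\nonumber\\
& \leq2e^{\kappa}+\frac{C_{0}JR^{1-\sigma}}{2v\min\{\varepsilon,\varepsilon^{p}\}}\,M.
\label{eq:M}
\end{align}
The last inequality holds for all $v,\varepsilon>0$ with a constant depending
only on $d$, and this is our choice of $C_{0}$.

Let $b=(C_{0}JR^{1-\sigma}/v)^{1/p}$. The definition of $v_{k}$ says that
$1+\varepsilon=(1+b)^{p}$. Thus $\varepsilon\geq\max\{b,b^{p}\}$, and so
$\min\{\varepsilon,\varepsilon^{p}\}\geq b^{p}$. Now (\ref{eq:M}) gives
$M\leq2e^{\kappa}+\frac{1}{2}M$, that is $M\leq4e^{\kappa}$.

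$\hfill\square$

Note that $v_{k}$ is increasing in $k$, and that
\begin{equation}
v_{k}\leq CJ\cdot\begin{cases}
1 & \sigma>1,\\
(k+1)^{2d+1} & \sigma=1,\\
2^{k(1-\sigma)} & 0<\sigma<1.
\end{cases}\label{eq:Velocity}
\end{equation}
We remove the truncation by adding up the contributions of the individual scales:

\begin{prop}
\label{prop:Tail}Let $\rho\geq1$ and $K=\lfloor\log_{2}\rho\rfloor$, and suppose
that $v_{K}t\leq\rho$. Then for any $x\in\mathbb{R}^{d}$ the sets $X=\cB(x,\rho)$
and $Y=\Lambda\setminus\cB(x,5\rho)$ satisfy
\[
F(X,Y,t)\leq CJt\rho^{-\sigma}.
\]
\end{prop}

\textbf{Proof:} For $0\leq k\leq K$ put $\lambda_{k}=\rho/2^{k}\geq1$. We say
that a set $Z$ is in the $n$-th shell if $n\rho\leq\dist(x,Z)<(n+1)\rho$. For
such $Z$, (\ref{eq:CoverG}) and Proposition \ref{prop:Truncated} give
\begin{equation}
F_{k}(X,Z,t)\leq G_{k}(\rho,n\rho,t)\leq C\lambda_{k}^{d}\,e^{-(n-2)\lambda_{k}}.
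\label{eq:Shell}
\end{equation}
Let $A,B,s,s'$ be as in (\ref{eq:F}).

We first compare $\tau^{k}$ with $\tau^{k-1}$ for $1\leq k\leq K$. Split
$W_{k}=W^{\mathrm{in}}+W^{\mathrm{out}}$, where $W^{\mathrm{in}}$ consists of the
terms with $Z\cap\cB(x,3\rho)\neq\emptyset$. For $s\leq u\leq s'$ set
\begin{equation}
a(u)=\tau_{s',u}^{k-1}(A),\qquad
f(u)=[\tau_{u,s}^{k}(a(u)),B\},\qquad
w(u)=\tau_{u,s}^{k}(W^{\mathrm{in}}(u)).
\end{equation}
As $w$ is even, $[w,\,\cdot\,]$ is a parity-preserving derivation, so
(\ref{eq:Duhamel}) can be rearranged into
\begin{equation}
f'=i[w,f]-i\big[\tau_{u,s}^{k}(a),[w,B]\big\}
+i\big[\tau_{u,s}^{k}([W^{\mathrm{out}},a]),B\big\}.
\end{equation}
The first term generates a unitary conjugation, because $w$ is self-adjoint.
Therefore
\begin{equation}
\Vert f(s')\Vert\leq\Vert f(s)\Vert
+2\int_{s}^{s'}\big(\Vert[w(u),B]\Vert+\Vert[W^{\mathrm{out}}(u),a(u)]\Vert\big)\,du.
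\label{eq:Jacobi}
\end{equation}

Each $Z$ occurring in $W^{\mathrm{in}}$ is contained in $\cB(z,2^{k})$ for some
$z\in\cB(x,3\rho)$, and $Y$ is disjoint from $\cB(z,2\rho)$. Hence
$F_{k}(Z,Y,t)\leq Ce^{-\lambda_{k}}$ by Proposition \ref{prop:Truncated}, and
(\ref{eq:CoverPhi}) gives
\begin{equation}
\Vert[w(u),B]\Vert\leq CJ2^{-k\sigma}\lambda_{k}^{d}\,e^{-\lambda_{k}}.
\end{equation}
The terms of $W^{\mathrm{out}}$ lie in the shells with $n\geq3$. By
(\ref{eq:CoverPhi}), and (\ref{eq:Shell}) with $\lambda_{k-1}=2\lambda_{k}$,
\begin{equation}
\Vert[W^{\mathrm{out}}(u),a(u)]\Vert
\leq CJ2^{-k\sigma}\lambda_{k}^{2d}\sum_{n\geq3}(n+1)^{d}e^{-2(n-2)\lambda_{k}}
\leq CJ2^{-k\sigma}\lambda_{k}^{2d}\,e^{-\lambda_{k}}.
\end{equation}
Thus (\ref{eq:Jacobi}) shows that
\begin{equation}
F_{k}(X,Y,t)\leq F_{k-1}(X,Y,t)+CJt\rho^{-\sigma}\lambda_{k}^{2d+\sigma}e^{-\lambda_{k}}.
\end{equation}
The $\lambda_{k}\geq1$ form a geometric progression and $F_{0}(X,Y,t)=0$, so
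summing over $k$ gives $F_{K}(X,Y,t)\leq CJt\rho^{-\sigma}$.

It remains to compare $\tau$ with $\tau^{K}$. For $k>K$ we have $2^{k}>\rho$, so
by (\ref{eq:CoverPhi}) the terms of $W_{k}$ in the $n$-th shell have total norm
at most $CJ(n+1)^{d}2^{-k\sigma}$. Since $1\leq\lambda_{K}<2$, (\ref{eq:Shell})
gives $F_{K}(X,Z,t)\leq Ce^{-n}$ on that shell. By (\ref{eq:Duhamel}),
\begin{equation}
\Vert\tau_{s',s}(A)-\tau_{s',s}^{K}(A)\Vert
\leq CJt\sum_{k>K}2^{-k\sigma}\sum_{n\geq0}(n+1)^{d}e^{-n}\leq CJt\rho^{-\sigma}.
\end{equation}
$\hfill\square$

We can now finish the proof of Theorems \ref{thm:Regular} and \ref{thm:Rough}.
If $r\geq5$, take $\rho=r/5$. By (\ref{eq:Velocity}), the condition
$Jt\leq c\,\mathcal{T}_{\sigma}(r)$ implies $v_{K}t\leq\rho$ when $c$ is small
enough. The set $X$ is covered by at most $C(1+\diam X/r)^{d}$ balls
$\cB(x,\rho)$ with $x\in X$, and $Y$ is disjoint from each $\cB(x,5\rho)$. The
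claim follows from (\ref{eq:Subadditivity}) and Proposition \ref{prop:Tail}.

If $1\leq r<5$, we use that $\tau^{0}$ preserves $\cA_{X}$. Then
(\ref{eq:Duhamel}) and (\ref{eq:Scales}) give
\begin{equation}
F(X,Y,t)\leq4t\,|X|\sum_{k\geq1}J2^{-k\sigma}\leq C(1+\diam X)^{d}Jt,
\end{equation}
which is again the claim.

$\hfill\square$

\subsubsection*{Proof of Theorem \ref{thm:Sharp}}

For regular kernels we spread a single particle out and refocus it, as in
\cite{TranHierarchy}, but with smooth profiles:

\begin{prop}
Theorem \ref{thm:Sharp} holds in the setting of Theorem \ref{thm:Regular}.
\end{prop}

\textbf{Proof:} Take one mode per site. Let $\chi$ be a real, smooth, radial
function which equals $1$ for $|x|\leq\frac{1}{8}$ and vanishes for
$|x|\geq\frac{1}{4}$. For $j\geq0$ let
$\varphi_{j}(x)=b_{j}\chi(2^{-j}x-e_{1})$, with $b_{j}>0$ chosen to normalize
$\varphi_{j}$ in $\ell^{2}(\mathbb{Z}^{d})$. Then $b_{j}\leq C2^{-jd/2}$, the
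$\varphi_{j}$ have disjoint supports, and $\varphi_{0}=\delta_{e_{1}}$ on the
lattice. The kernel
\begin{equation}
h^{(j)}(x,y)=\eta_{j}\varphi_{j+1}(x)\varphi_{j}(y),\qquad\eta_{j}=c\,2^{-j(\alpha-d)},
\end{equation}
is supported where $|x-y|\leq2^{j+1}$, and its $x$-derivatives of order $|\beta|$
are at most $C\eta_{j}2^{-j(d+|\beta|)}$. It therefore satisfies
(\ref{eq:Regular}) with $J=1$ if $c$ is small enough. In the time
$\pi/(2\eta_{j})$, the Hamiltonian $\sum h^{(j)}(x,y)c_{x}^{\ast}c_{y}+\mathrm{h.c.}$
exchanges the modes $\varphi_{j}$ and $\varphi_{j+1}$ up to phases.

We perform these steps for $j=0,\ldots,N-1$, and then perform their mirror images
in the hyperplane $x_{1}=2^{N}$ in reverse order, with $\Lambda$ a box containing
all the supports. Since $\varphi_{N}$ is its own mirror image, the mode at
$x=e_{1}$ is carried to the mode at $y=(2^{N+1}-1)e_{1}$ in a time
$t\leq C2^{N(\alpha-d)}$. Hence $B=\tau_{t,0}(c_{y}+c_{y}^{\ast})$ is an odd
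self-adjoint unitary in $\cA_{\{x\}}$, and $[B,B\}=2$. We take the least $N$ with
$2^{N+1}-2\geq r$.

$\hfill\square$

For general kernels we use the recursive preparation of GHZ states from
\cite{TranProtocol}, which requires a long-range Ising coupling. We will obtain
one from hopping in a Slater state which saturates the first bound of Proposition
\ref{prop:Blocks}, up to controlled factors, on all scales at once. This state
need not be prepared, since $F$ is defined by an operator norm.

\begin{prop}
Theorem \ref{thm:Sharp} holds in the setting of Theorem \ref{thm:Rough}.
\end{prop}

\textbf{Proof:} Take three modes $a_{x},b_{x},c_{x}$ per site. We work in the
subspace in which each site has exactly one fermion in the modes $a_{x},b_{x}$.
This is the Fock space of the $c$-modes tensored with one qubit per site, and the
even operators
\begin{equation}
\mathsf{X}_{x}=a_{x}^{\ast}b_{x}+b_{x}^{\ast}a_{x},\qquad
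\mathsf{Z}_{x}=a_{x}^{\ast}a_{x}-b_{x}^{\ast}b_{x}
\end{equation}
act on it as Pauli matrices. We label the qubit states by
$\mathsf{Z}|z\rangle=(-1)^{z}|z\rangle$, $z\in\{0,1\}$.

A layer of one-qubit gates, or of disjoint nearest-neighbor CNOT gates, is
generated in time $\pi$ by terms $V_{Z}$ of norm at most $1$. So is the unitary
\begin{equation}
D=\prod_{x}\exp\Big(-\frac{i\pi}{2}c_{x}^{\ast}c_{x}(1-\mathsf{Z}_{x})\Big),
\qquad\text{for which}\quad
D\,c_{x}^{\ast}c_{y}\,D=\mathsf{Z}_{x}\mathsf{Z}_{y}\,c_{x}^{\ast}c_{y}
\label{eq:Dressing}
\end{equation}
and $D^{2}=1$ on our subspace. Any evolution allowed by the hypotheses can be
inverted in the same time, by reversing the sign and the time order of the
Hamiltonian.

\smallskip
\textit{The background state.} Fix an integer $m\geq2$ with $m^{\sigma}\geq9$.
For $N\geq1$ put $L_{j}=2^{N}m^{j+1}$, $0\leq j\leq N$, and
$\Lambda=\{0,\ldots,L_{N}-1\}^{d}$. The \textit{cubes of level} $j$ are the cubes
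of side $L_{j}$ which tile $\Lambda$, and the \textit{corner} of a cube is its
site with the smallest coordinates.

For $1\leq j\leq N$ we reserve for level $j$ the sites with
$x_{1}\equiv2^{N-j}\pmod{2^{N-j+1}}$. No site is reserved for two levels. Each
cube of level $j-1$ contains exactly $m^{d}n_{j}$ sites reserved for level $j$,
where
\begin{equation}
n_{j}=2^{-(N-j+1)}m^{-d}L_{j-1}^{d}\in\mathbb{N}.
\end{equation}

Let $Q$ be a cube of level $j\geq1$, and let $Q_{1},\ldots,Q_{m^{d}}$ be its
subcubes of level $j-1$, with $Q_{1}$ sharing the corner of $Q$. For each
$i\geq2$ choose $n_{j}$ sites $x^{\mu}\in Q_{1}$ and $n_{j}$ sites
$y^{\nu}\in Q_{i}$, all reserved for level $j$, in such a way that no site is
chosen twice. Define
\begin{equation}
T_{Q,i}=\eta_{j}\sum_{\mu,\nu=1}^{n_{j}}\omega_{j}^{\mu\nu}\,
c_{x^{\mu}}^{\ast}c_{y^{\nu}}+\mathrm{h.c.},\qquad\eta_{j}=(\sqrt{d}L_{j})^{-\alpha},
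\end{equation}
where $\omega_{j}$ is a primitive $n_{j}$-th root of unity. The operators
$T_{Q,i}$ of all levels involve pairwise disjoint sets of sites, and any sum of
distinct ones satisfies (\ref{eq:Rough}) with $J=1$.

The operators $\tilde{c}_{\mu}=n_{j}^{-1/2}\sum_{\nu}\omega_{j}^{\mu\nu}c_{y^{\nu}}$
annihilate orthonormal modes, and
$T_{Q,i}=\eta_{j}\sqrt{n_{j}}\sum_{\mu}(c_{x^{\mu}}^{\ast}\tilde{c}_{\mu}+\mathrm{h.c.})$.
Let $\Omega$ be the Slater state of the $c$-fermions in which precisely the modes
$(c_{x^{\mu}}+\tilde{c}_{\mu})/\sqrt{2}$, for all $Q$, $i$ and $\mu$, are
occupied. Then for all $Q$ of level $j$ and all $i$
\begin{equation}
T_{Q,i}\,\Omega=E_{j}\,\Omega,\qquad
E_{j}=\eta_{j}n_{j}^{\frac{3}{2}}\geq c\,2^{-\frac{3}{2}(N-j)}L_{j}^{-\sigma}.
\label{eq:Eigenvalue}
\end{equation}

Suppose the $c$-fermions are in the state $\Omega$ and, for each $i$, all qubits
in $Q_{i}$ are in the same state $|z_{i}\rangle$. By (\ref{eq:Dressing}) and
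(\ref{eq:Eigenvalue}), the unitary
\begin{equation}
D\exp\Big(-\frac{i\pi}{4E_{j}}\big(T_{Q,2}+\cdots+T_{Q,m^{d}}\big)\Big)D
\label{eq:PhaseGate}
\end{equation}
then only multiplies the state by the phase
$\prod_{k\geq2}\exp(-\frac{i\pi}{4}(-1)^{z_{1}+z_{k}})$. The factors of $D$
outside $Q$ cancel, so (\ref{eq:PhaseGate}) is generated within $Q$.

\smallskip
\textit{The recursion.} For each cube $Q$ of level $j$ we construct a unitary
$U_{Q}$, generated within $Q$ in a time $t_{j}$, which copies the corner qubit to
all of $Q$:
\begin{equation}
U_{Q}\big(\Omega\otimes|z\,0\cdots0\rangle_{Q}\big)
=\Omega\otimes|z\,z\cdots z\rangle_{Q},\qquad z\in\{0,1\},\label{eq:Copy}
\end{equation}
up to a phase independent of $z$. At level $0$ we use nearest-neighbor CNOT
gates, one coordinate direction at a time, so that $t_{0}\leq\pi dL_{0}$.

At level $j\geq1$ we proceed as follows, always running the $U_{Q_{i}}$ in
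parallel.
\begin{enumerate}
\item Apply Hadamard gates at the corners of $Q_{2},\ldots,Q_{m^{d}}$.
\item Apply all $U_{Q_{i}}$, then (\ref{eq:PhaseGate}), then all $U_{Q_{i}}^{-1}$.
By (\ref{eq:Copy}) for level $j-1$, this restores $\Omega$ and returns the
non-corner qubits to $|0\rangle$. On the corner qubits it acts as
$\prod_{k\geq2}\exp(-\frac{i\pi}{4}\mathsf{Z}_{1}\mathsf{Z}_{k})$, where
$\mathsf{Z}_{k}$ refers to the corner of $Q_{k}$.
\item Apply the one-qubit gates
$\prod_{k\geq2}\exp(\frac{i\pi}{4}(\mathsf{Z}_{1}+\mathsf{Z}_{k}))$, which up to a
phase complete step 2 to a product of controlled-$\mathsf{Z}$ gates, and repeat
step 1. The net effect so far is a CNOT from the corner of $Q_{1}$ to every other
corner, so all corners are now in the state $|z\rangle$.
\item Apply all $U_{Q_{i}}$.
\end{enumerate}
This achieves (\ref{eq:Copy}), and by (\ref{eq:Eigenvalue})
\begin{equation}
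t_{j}\leq3t_{j-1}+\frac{\pi}{4E_{j}}+C\leq3t_{j-1}+C\,2^{\frac{3}{2}(N-j)}L_{j}^{\sigma}.
\end{equation}
Since $3\cdot2^{3/2}<9\leq m^{\sigma}$ and $3^{N}t_{0}\leq C\,6^{N}\leq CL_{N}^{\sigma}$,
it follows that
\begin{equation}
t_{N}\leq3^{N}t_{0}+CL_{N}^{\sigma}\sum_{j=1}^{N}
\big(3\cdot2^{\frac{3}{2}}m^{-\sigma}\big)^{N-j}\leq CL_{N}^{\sigma}.
\end{equation}

Finally let $\Psi_{z}=\Omega\otimes|z\,0\cdots0\rangle_{\Lambda}$. By
(\ref{eq:Copy}), $U_{\Lambda}^{\ast}\mathsf{Z}_{y}U_{\Lambda}\Psi_{z}=(-1)^{z}\Psi_{z}$
for every $y\in\Lambda$. With $x=0$ we have $\mathsf{X}_{x}\Psi_{0}=\Psi_{1}$, and
hence
\begin{equation}
[U_{\Lambda}^{\ast}\mathsf{Z}_{y}U_{\Lambda},\mathsf{X}_{x}]\,\Psi_{0}=-2\Psi_{1}.
\end{equation}
Thus $F(\{y\},\{x\},t_{N})=2$. We take $y=(L_{N}-1)e_{1}$ and the least $N\geq1$
with $L_{N}-1\geq r$. Then $L_{N}\leq Cr$, so $t_{N}\leq Cr^{\sigma}$.

$\hfill\square$

\end{document}
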